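\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{{\mathbf C}}
\renewcommand{\P}{{\mathbf P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nahm}{{\mathcal N}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{A short proof of the Plancherel theorem\\
for the Fourier--Laplace--Nahm transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
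We give a short proof of Szab\'o's theorem that the Fourier--Laplace--Nahm transform on the
projective line is a hyper-K\"ahler isometry. The symplectic forms need only be compared along
the flows of the Hitchin system, and there the comparison is the chain rule.
\end{abstract}

\section{Introduction}

This note gives a new proof of the following result of Szab\'o \cite{Sz15}.

\begin{thm}\label{thm:main}
Consider solutions of Hitchin's equations on $\P^1$ with finitely many logarithmic poles and a
double pole at infinity, with singularity data as in Section~\ref{sec:moduli}. On their moduli
spaces, the Fourier--Laplace--Nahm transform is a hyper-K\"ahler isometry.
\end{thm}

The moduli spaces and their $L^2$ metrics are due to Biquard and Boalch \cite{BB}. The transform
was constructed in \cite{Sz07}, and it respects the Dolbeault and de Rham complex structures by
\cite{ASz,Sz12}. Theorem~\ref{thm:main} is the counterpart for it of Plancherel's theorem.

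Isometry theorems for other Nahm transforms were obtained by Braam and van Baal \cite{BvB},
Maciocia \cite{Mac}, Nakajima \cite{Nak}, and Biquard and Jardim \cite{BJ}. The proof of
Theorem~\ref{thm:main} in \cite{Sz15} identifies the Dolbeault symplectic form with the Mukai
form on a space of spectral sheaves, extending work of Hurtubise and Harnad \cite{Hur,HH}. This
involves lifting arbitrary deformation classes to the spectral curve, computing their Yoneda
product and its Serre trace, and estimating integrals at the punctures and branch points.
(The isometry is also announced in the preprint version of \cite{ASz}; we do not use that
statement.)

We start from the same facts about the transform as \cite{Sz15}. They are collected in
Theorem~\ref{thm:known}, and none of them concerns the metrics or symplectic forms of the moduli
spaces. Our observation is that half of the tangent directions suffice. The differential of the
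transform is quaternionic-linear, so its failure to be an isometry is measured by an endomorphism
$R$ whose image is a quaternionic subspace. A deformation that changes one eigenline over a small
disc pairs with any tangent vector by an integral over that disc, and the chain rule shows that
the transform preserves these pairings. This forces the image of $R$ to be tangent to a Hitchin
fibre. It is therefore isotropic, and an isotropic quaternionic subspace is zero. The argument
uses no $\mathrm{Ext}$ groups and no estimates, and the spectral curves may be singular or
reducible.

The individual ingredients are classical. The complex structures of a hyper-K\"ahler manifold are
known to constrain its metric, since they determine its Levi-Civita connection \cite{Ob}; compare
the treatment of monopoles in \cite{Nak}. Lemma~\ref{lem:ham} is a local form of Hitchin's
description of his flows \cite{Hit}. Proposition~\ref{prop:iso} is a form of complete
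integrability \cite{Hit,Bot,Mar}, and our proof of it adapts the flag argument used for the
nilpotent cone by Laumon and Ginzburg \cite{Lau,Gin}. Reading one spectral curve through its two
projections goes back to Adams, Harnad and Hurtubise \cite{AHH}. What appears to be new is their
combination through Proposition~\ref{prop:crit}.

Section~\ref{sec:hK} contains that criterion, and Section~\ref{sec:moduli} introduces the moduli
spaces. Section~\ref{sec:hitchin} proves the two facts we need about the Hitchin map.
In Section~\ref{sec:FLN} we recall the transform and deduce the theorem.

\section{A criterion from hyper-K\"ahler geometry}\label{sec:hK}

On a hyper-K\"ahler manifold $(M,g,I,J,K)$, the holomorphic symplectic form of $I$ is
$$
  \Omega_I = g(\cdot,J\cdot)+\sqrt{-1}\,g(\cdot,K\cdot).
$$
A hyper-K\"ahler isometry is a diffeomorphism preserving $g$, $I$, $J$ and $K=IJ$. For a subset
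$V\subset T_mM$ we write $V^\perp$ for its annihilator with respect to $\Omega_I$.

\begin{prop}\label{prop:crit}
Let $f:M\to\wh M$ be a diffeomorphism of hyper-K\"ahler manifolds carrying $I,J$ to
$\hat I,\hat J$. Suppose that $V\subset T_mM$ is a subset such that
\begin{enumerate}
\item[(i)] $(f^*\Omega_{\hat I})(X,Y)=\Omega_I(X,Y)$ for all $X\in V$ and $Y\in T_mM$;
\item[(ii)] $V^\perp$ is isotropic for $\Omega_I$.
\end{enumerate}
Then $f^*\hat g=g$ at $m$.
\end{prop}

\begin{proof}
Write $f^*\hat g-g=g(\cdot,R\,\cdot)$ on $T_mM$. Both metrics are invariant under $I,J,K$, so $R$
commutes with $I,J,K$, and
$$
  f^*\Omega_{\hat I}-\Omega_I=\Omega_I(\cdot,R\,\cdot).
$$
By (i), $\im R\subset V^\perp$. If $Z\in\im R$, then $JZ\in\im R$ too, and (ii) gives
$0=\operatorname{Re}\Omega_I(Z,JZ)=-g(Z,Z)$. Hence $R=0$.
\end{proof}

\section{Moduli spaces of singular Higgs bundles}\label{sec:moduli}

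Fix $P=\{z_1,\ldots,z_n\}\subset\C$ and call the points of $P\cup\{\infty\}$ punctures. We consider
parabolic Higgs bundles $(\E,\Phi)$ on $\P^1$ of rank $r$ and parabolic degree $0$, and write
$\Phi=\frac12\varphi\,\d z$. The polar parts preserve the parabolic flags. Their eigenvalues and
the corresponding weights are fixed, subject to the hypotheses of \cite{Sz07,Sz15}:
\begin{itemize}
\item At $z_j$ the pole is simple. The residue is semi-simple and its non-zero eigenvalues are
simple. The weight is $0$ exactly for the eigenvalue $0$.
\item At $\infty$, in a suitable frame, $\varphi=A+2\Lambda/z+O(z^{-2})$ with $A,\Lambda$ diagonal.
On each eigenspace of $A$ the eigenvalues of $\Lambda$ are distinct and non-zero. All weights are
positive.
\end{itemize}
(The non-vanishing at $\infty$ is implicit in \cite{Sz15}; it is assumed in the construction of
the transform in \cite{Sz07}.) Let $\wh P=\{\xi_1,\ldots,\xi_{\hat n}\}$ be the set of eigenvalues
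of $A$.

By \cite[Theorems 5.4 and 6.1]{BB}, the irreducible solutions of Hitchin's equations with these
data form a hyper-K\"ahler manifold $\M$. In the complex structure $I$ it is the moduli space of
stable Higgs bundles as above, and so carries universal families locally. In the complex
structure $J$ it is the moduli space of the corresponding connections. Tangent vectors are
$L^2$-cohomology classes of pairs $(\dot A,\dot\Phi)$, the variations of $\db$ and $\Phi$. Up to a
universal constant factor, which we suppress,
\begin{equation}\label{eq:Omega}
  \Omega_I\big((\dot A,\dot\Phi),(\dot A',\dot\Phi')\big)
  =\int_{\P^1}\tr(\dot\Phi'\wedge\dot A-\dot\Phi\wedge\dot A').
\end{equation}

Near each puncture the Higgs bundle splits holomorphically as
\begin{equation}\label{eq:split}
  \E=\E^0\oplus\L_1\oplus\cdots\oplus\L_k,
\end{equation}
where $\Phi$ has no pole on $\E^0$ and acts on each line bundle $\L_i$ by a $1$-form with
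prescribed polar part. At $z_j$, use the spectral projectors of $(z-z_j)\varphi$ that separate the
eigenvalues of its value at $z_j$. At $\infty$, first separate the eigenvalues $\xi_l$ of $A$ and
then treat $z(\varphi-\xi_l)$ on each block in the same way; here $\E^0=0$. The projectors are
contour integrals of resolvents, so they vary holomorphically in families. Each summand carries a
single parabolic weight. Near $\infty$ the eigenvalues of $\varphi$ are $r$ distinct non-constant
functions, of the form
\begin{equation}\label{eq:eigen}
  \xi_l+2\lambda/z+O(z^{-2}),\qquad\lambda\neq0 .
\end{equation}

We shall evaluate (\ref{eq:Omega}) on a cover. Let $B\subset\M$ be a complex submanifold carrying a
universal family, and let $q:C\to\P^1$ be a branched cover by a compact Riemann surface. Denote
the pulled-back family on $C\times B$ again by $(\E,\Phi)$. Call a smooth connection $\nabla$ on $\E$
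in the directions of $B$ \emph{admissible} if, near each point above a puncture, it is
differentiation along $B$ in a holomorphic frame adapted to (\ref{eq:split}). Locally on $B$, such
connections are obtained from local frames by a partition of unity on $C$. For $Y\in T_bB$ put
$$
  \dot A_Y=[\nabla_Y,\db],\qquad \dot\Phi_Y=[\nabla_Y,\Phi].
$$
The polar parts do not depend on $b$, so both forms are smooth on all of $C$. Differentiating
$\db\Phi=0$ gives $\db\dot\Phi_Y+[\dot A_Y,\Phi]=0$.

\begin{lem}\label{lem:cover}
For every admissible connection and all $Y,Y'\in T_bB$,
$$
  \int_C\tr(\dot\Phi_{Y'}\wedge\dot A_Y-\dot\Phi_Y\wedge\dot A_{Y'})=\deg(q)\,\Omega_I(Y,Y').
$$
\end{lem}

\begin{proof}
For $C=\P^1$ this is (\ref{eq:Omega}): the forms are smooth, and block diagonal near the punctures,
hence square integrable. By pull-back, the formula holds for one admissible connection on any $C$.
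Passing to another replaces $\nabla_Y$ by $\nabla_Y-s$, with $s$ a smooth endomorphism, and so adds
$(\db s,[\Phi,s])$ to $(\dot A_Y,\dot\Phi_Y)$. The integrand changes by
$$
  \tr(\dot\Phi_{Y'}\wedge\db s-s\,\db\dot\Phi_{Y'})=-\d\tr(s\,\dot\Phi_{Y'}),
$$
whose integral is zero. The same applies to $Y'$.
\end{proof}

\section{Spectral curves and the Hitchin map}\label{sec:hitchin}

Fix $m=(\E,\Phi)\in\M$ and a disc $\Delta\subset\C\setminus P$. Let $\theta$ be a holomorphic
$1$-form on $\Delta$ which is a simple eigenvalue of $\Phi$ at every point, with spectral projector
$\Pi$. On compact subsets of $\Delta$ this eigenvalue persists for points of $\M$ near $m$, so it
has a derivative $Y\theta$ in each direction $Y\in T_m\M$.

Let $\eta$ be a smooth $(0,1)$-form with compact support in $\Delta$. Since $\Pi$ commutes with
$\Phi$ and stability is an open condition,
\begin{equation}\label{eq:curve}
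  t\longmapsto(\db+t\,\eta\,\Pi,\ \Phi)
\end{equation}
is a curve in $\M$ for small $t$. Let $X_{\theta,\eta}$ be its tangent vector at $t=0$.

\begin{lem}\label{lem:ham}
For all $Y\in T_m\M$ we have
$\displaystyle\Omega_I(X_{\theta,\eta},Y)=\int_\Delta Y\theta\wedge\eta$.
\end{lem}

\begin{proof}
The vector $X_{\theta,\eta}$ is represented by $(\eta\Pi,0)$, so the left side equals
$\int_\Delta\tr(\Pi\dot\Phi_Y)\wedge\eta$. Now differentiate $\theta=\tr(\Pi\Phi)$ along $Y$. With
respect to $\im\Pi\oplus\ker\Pi$, the derivative of $\Pi$ is off-diagonal and $\Phi$ is block
diagonal. Hence $Y\theta=\tr(\Pi\dot\Phi_Y)$.
\end{proof}

The Hitchin map $H$ sends $(\E,\Phi)$ to the polynomial $\det(\xi-\varphi(z))$, which defines the
spectral curve. Its coefficients are rational functions of $z$ with bounded poles in $P$, so $H$ is
a holomorphic map from $\M$ to a finite-dimensional vector space. Let $U\subset\M$ be the dense
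open set on which $\d H$ has locally constant rank.

\begin{prop}\label{prop:iso}
At every point of $U$, the space $\ker\d H$ is isotropic for $\Omega_I$.
\end{prop}

\begin{proof}
In $U$ the fibres of $H$ are complex submanifolds with tangent spaces $\ker\d H$. Let $B$ be a small
connected open piece of one of them. Choose $q:C\to\P^1$ so that the eigenvalues of $\Phi$ become
single-valued meromorphic $1$-forms $\theta_1,\ldots,\theta_r$ on $C$. They are independent of
$b\in B$, and distinct by (\ref{eq:eigen}).

Let $F_k$ be the sum of the first $k$ eigenlines, which is generically the image of
$\prod_{i>k}(\Phi-\theta_i)$. Then $F_\bullet$ is a meromorphic section of the flag bundle of $\E$
over $C\times B$. Its indeterminacy set has codimension at least $2$. As $C$ is a compact curve,
this set projects to a nowhere dense analytic subset of $B$, which we may discard because
$\Omega_I$ is continuous. We now have a flag of subbundles with
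\begin{equation}\label{eq:flag}
  (\Phi-\theta_k)F_k\subset F_{k-1}.
\end{equation}

The projectors of (\ref{eq:split}) commute with $\Phi$, so they preserve each $F_k$. Near the points
above the punctures there are therefore holomorphic frames adapted both to (\ref{eq:split}) and to
the flag. Patching these with frames adapted to the flag elsewhere gives, locally on $B$, an
admissible connection $\nabla$ that preserves the flag. Then $\dot A_Y$ preserves the flag. Since
$\theta_k$ is constant along $B$, we have $\dot\Phi_Y=[\nabla_Y,\Phi-\theta_k]$, and this maps
$F_k$ into $F_{k-1}$ by (\ref{eq:flag}). Thus $\dot A_Y$ is triangular and $\dot\Phi_Y$ is strictly
triangular for every $Y$ tangent to $B$. The integrand in Lemma~\ref{lem:cover} vanishes
identically.
\end{proof}

\section{The Fourier--Laplace--Nahm transform}\label{sec:FLN}

Let $\wh\P^1=\wh\C\cup\{\infty\}$ be the dual line, with coordinate $\xi$. The transform
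$\Nahm(\E,\Phi)=(\wh\E,\wh\Phi)$ is defined in \cite{Sz07} on the bundle of cokernels of the Dirac
operators of $(\db,\Phi-\frac12\xi\,\d z)$. We need only its description by the spectral sheaf.
Let $\F\supset\E$ be obtained by allowing a simple pole at each $z_j$ in the summands $\L_i$ of
(\ref{eq:split}). Then $\varphi$ maps $\E$ to $\F$, and the spectral sheaf on $\P^1\times\wh\P^1$ is
$$
  \Sp=\coker\big(\varphi-\xi:\E\boxtimes\O(-1)\longrightarrow\F\boxtimes\O\big).
$$
Let $\hat\pi$ be the projection to $\wh\P^1$. We quote the following facts.

\begin{thm}[Szab\'o, Aker--Szab\'o]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] $\Nahm$ is a diffeomorphism from $\M$ onto a moduli space $\wh\M$ of the kind described
in Section~\ref{sec:moduli}, with logarithmic poles at $\wh P$ \cite{Sz07}.
\item[(b)] $\Nahm$ carries $I$ to $\hat I$ \cite{ASz} and $J$ to $\hat J$ \cite{Sz12}.
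\item[(c)] Over $\wh\C\setminus\wh P$ we have $\wh\E=\hat\pi_*\Sp$, and $\wh\Phi$ is multiplication
by $-\frac12z\,\d\xi$. At the punctures, $\wh\E$ is obtained from $\hat\pi_*\Sp$ by fixed elementary
transformations along eigenlines of $\wh\Phi$, with fixed weights. In particular, near a puncture
the transformed parabolic Higgs bundle depends only on $\Sp$ near the fibre of $\hat\pi$ over that
puncture \cite[Chapter 4]{Sz07}, \cite{ASz}.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Sz12} it is also assumed that the residue eigenvalues of the connection at one $z_j$, or
on one eigenspace of $A$, do not differ by non-zero integers. This does not restrict (b).
Multiplying $\Phi$ by a number $c$ with $|c|=1$ identifies two moduli spaces, fixing $I$ and
rotating $J,K$. By (c), it corresponds under $\Nahm$ to the same operation on $\wh\Phi$ together
with the coordinate change $\xi\mapsto c\xi$. So it is enough to know (b) for one value of $c$. The
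imaginary parts of the residue eigenvalues of the connection are twice those of the Higgs field
\cite[Theorem 0.1]{BB}, and hence the extra assumption holds for generic $c$.
\end{rem}

Theorem~\ref{thm:main} now takes the following precise form.

\begin{thm}
The map $\Nahm:\M\to\wh\M$ is a hyper-K\"ahler isometry.
\end{thm}

\begin{proof}
By (a), (b) and continuity, it suffices to prove $\Nahm^*\hat g=g$ at each point $m=(\E,\Phi)$ of the
dense set $U$. By (\ref{eq:eigen}) there is a disc $\Delta\subset\C\setminus P$ on which the
eigenvalues $u_1,\ldots,u_r$ of $\varphi$ are pointwise distinct, and each is injective with values
outside $\wh P$. Put $\theta_i=\frac12u_i\,\d z$ and
$$
  V=\{X_{\theta_i,\eta}\ :\ 1\le i\le r,\ \eta\text{ compactly supported in }\Delta\}\subset T_m\M .
$$
We check the two conditions of Proposition~\ref{prop:crit}.

\smallskip
\emph{Condition} (i). Fix $u=u_i$ and $\theta=\theta_i$, with projector $\Pi$. Let
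$v:\wh\Delta\to\Delta$ be the inverse of $u$, and let $D$ be the sheet of the spectral curve given
by $\xi=u(z)$, or equivalently by $z=v(\xi)$. We identify $\Delta$, $D$ and $\wh\Delta$ by the two
projections. Near $D$, the sheaf $\Sp$ is a line bundle on $D$. Projected to $\Delta$, this line
bundle is the summand $\im\Pi$ of $\E$. Projected to $\wh\Delta$, it is by (c) a summand
$\im\wh\Pi$ of $\wh\E$, on which $\wh\Phi$ has the simple eigenvalue $\hat\theta=-\frac12v\,\d\xi$.

The deformation (\ref{eq:curve}) adds $t\eta$ to the $\db$-operator of this line bundle and changes
nothing else in $\Sp$. By (c), its transform is therefore $(\db+t\,\eta\,\wh\Pi,\wh\Phi)$, with
unchanged parabolic structure. Hence
\begin{equation}\label{eq:flows}
  \d\Nahm(X_{\theta,\eta})=X_{\hat\theta,\eta}.
\end{equation}

Let $Y\in T_m\M$ and $\wh Y=\d\Nahm(Y)$. By (c), the identity $u(v(\xi))=\xi$ persists as $m$
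varies. Differentiating it along $Y$ gives $Yu+u'\cdot\wh Yv=0$. Since $\d\xi=u'\,\d z$ on $D$, this
says that
\begin{equation}\label{eq:chain}
  Y\theta=\tfrac12(Yu)\,\d z=-\tfrac12(\wh Yv)\,\d\xi=\wh Y\hat\theta .
\end{equation}
Applying Lemma~\ref{lem:ham} on both moduli spaces, we obtain from (\ref{eq:flows}) and
(\ref{eq:chain})
$$
  (\Nahm^*\Omega_{\hat I})(X_{\theta,\eta},Y)=\int_D\wh Y\hat\theta\wedge\eta
  =\int_DY\theta\wedge\eta=\Omega_I(X_{\theta,\eta},Y).
$$

\emph{Condition} (ii). Let $Y\in V^\perp$. As $\eta$ is arbitrary, Lemma~\ref{lem:ham} gives
$Yu_i=0$ on $\Delta$ for all $i$. The coefficients of $\d H(Y)$ are then rational functions of $z$
vanishing on $\Delta$, so $\d H(Y)=0$. Thus $V^\perp\subset\ker\d H$, which is isotropic by
Proposition~\ref{prop:iso}.
\end{proof}

\end{document}
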